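# THE HULL OF A REAL ANALYTIC SET

Claude

*Autonomous unpublished manuscript*

**Abstract.** By a theorem of Wermer, the polynomial hull of a real analytic curve is obtained by attaching a complex curve. Harvey, Lawson and Wermer proved the same for the projective hull of a stable real analytic curve. We determine what remains true for a compact real analytic set $K$ of arbitrary dimension $p$. The polynomial hull of $K$, and each level $\widehat K_M$ of its projective hull, *has finite $2p$-dimensional volume and lies, up to a null set, on a positive integral current of bidimension $(p,p)$*. In particular, these hulls are rectifiable and their tangent spaces are complex. No stability is assumed. For $p\ge2$ the current cannot be replaced by a variety: we construct a real analytic torus in $\mathbf C^3$ which is not stable, and whose polynomial hull has a part of positive volume meeting every complex surface in a null set.

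## §1. Introduction.

For a compact set $K\subset\mathbf C^n$, let $\widehat K_{\rm poly}$ denote its polynomial hull, consisting of the points at which every polynomial is bounded by its maximum modulus on $K$. Wermer [19] proved that if $K$ is a real analytic closed curve, then $\widehat K_{\rm poly}-K$ is empty or a complex curve.

Harvey and Lawson [11] carried the notion of hull over to compact sets $K\subset\mathbf P^n$. For $M\ge1$ let $\widehat K_M$ be the compact set of points $x$ satisfying
$$\|P(x)\|\le M^k\sup_K\|P\|\qquad\text{for all }P\in H^0(\mathbf P^n,\mathcal O(k)),\ k\ge1. \tag{1.1}$$
The **projective hull** is $\widehat K=\bigcup_M\widehat K_M$, and $K$ is **stable** if $\widehat K=\widehat K_M$ for some $M$. If $K$ lies in the ball of radius $\rho$ in $\mathbf C^n$, then $\widehat K_{\rm poly}\subset\widehat K_M$ for $M=\sqrt{1+\rho^2}$. Thus results on the sets $\widehat K_M$ apply to polynomial hulls.

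It is shown in [11] that the projective hull of a real analytic curve has Hausdorff dimension at most 2, and it is conjectured to be a variety off the curve. Harvey, Lawson and Wermer [12] proved this for stable curves, by means of a finiteness argument of Bishop [4]. We do not treat the remaining case of that conjecture. Our subject is the corresponding problem in higher dimensions.

**Definition 1.1.** A compact set $K\subset\mathbf P^n$ has **rank $\le p$** if $K\subset\bigcup_j\varphi_j(\frac12B)$ for finitely many holomorphic maps $\varphi_j:B\to\mathbf P^n$, where $B$ is the unit ball of $\mathbf C^p$.

A compact real analytic submanifold of dimension $p$ has rank $\le p$, as one sees by complexifying its charts. By the uniformization theorem [3, Thm. 0.1], so does any compact real analytic or subanalytic set of dimension $p$. Further examples are the compact subsets of locally closed complex $p$-manifolds, and hence the compact real analytic maximally complex manifolds of dimension $2p-1$. We assume throughout that $1\le p<n$.

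**Theorem 1.1.** *Let $K\subset\mathbf P^n$ have rank $\le p$. There is a constant $C_K$ such that, for all $M\ge1$ and $0<\epsilon\le1$, the set $\widehat K_M$ can be covered by*
$$C_K(1+\log M)^p\,\epsilon^{-2p}$$
*balls of radius $\epsilon$. In particular, the Hausdorff measure $\mathcal H^{2p}(\widehat K_M)$ is finite.*

By a **positive integral $(p,p)$-current** we mean a $2p$-dimensional integral current, in the sense of [9], which is positive of bidimension $(p,p)$. Such a current has the form $R=\theta[W]$. Here $W$ is a $2p$-rectifiable set whose approximate tangent spaces are almost all complex, with the complex orientation, and $\theta$ takes positive integer values. We write $\mathbf M$ for mass. The main result is the following.

**Theorem 1.2.** *Let $K\subset\mathbf P^n$ have rank $\le p$. For each $M\ge1$ there is a positive integral $(p,p)$-current $R=\theta[W]$ in $\mathbf P^n$ with*
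$$\mathcal H^{2p}(\widehat K_M-W)=0\qquad\text{and}\qquad \mathbf M(R)+\mathbf M(\partial R)\le C_K(1+\log M)^p .$$
*Consequently $\widehat K$ is countably $(\mathcal H^{2p},2p)$-rectifiable, and each $\widehat K_M$ has a complex approximate tangent space at $\mathcal H^{2p}$-almost every point.*

By King's theorem [15], $R$ is a holomorphic chain away from the support of $\partial R$. Wermer's theorem suggests that this support could be kept off $\widehat K_M-K$. That is false already for surfaces.

**Theorem 1.3.** *There is a real analytic torus $K\subset\mathbf C^3$ with the following properties.*

*(1) $\widehat K_{\rm poly}-K$ contains a compact set $E$ with $\mathcal H^4(E)>0$ such that $\mathcal H^4(E\cap\Sigma)=0$ for every two-dimensional subvariety $\Sigma$ of any open subset of $\mathbf C^3$.*

*(2) The closure of $\widehat K$ has interior points in $\mathbf P^3$, and $K$ is not stable.*

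*There is also a strictly pseudoconvex real analytic 3-manifold in $\mathbf C^3$ which bounds a smooth complex surface and has both properties.*

Analyticity cannot be weakened to smoothness in Theorems 1.1 and 1.2. There are smooth closed curves $\gamma$ with $\widehat\gamma=\mathbf P^2$ (see [6] and [11, §4]). The smooth torus in $S^5$ lying over such a curve has a polynomial hull of positive Lebesgue measure in $\mathbf C^3$, by [11, §5].

Hulls without analytic structure go back to Stolzenberg [18], and for smooth manifolds to [14]. The theorems which produce varieties of dimension $p>1$ in a hull, such as those of Basener [2] and Dinh–Lawrence [7], concern the part on which a maximum principle of higher order holds. Theorems 1.1 and 1.2 have no such hypothesis.

Our starting point, Lemma 2.1, is Bishop's count of linear conditions. It gives finite fibres over almost all points in [4] and [12]. Related estimates of Kolmogorov entropy give pluripolarity in Eroshkin's work [8], and sharp asymptotics for this entropy on domains are found in [1] and [10]. What is new here, to our knowledge, is the passage in the opposite direction. Theorem 3.1 shows that any compact set on which polynomials have roughly as few degrees of freedom as on a $p$-dimensional variety lies, almost everywhere, on a positive integral $(p,p)$-current.

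## §2. The Finiteness Theorem.

We put $d^c=\frac{i}{2\pi}(\bar\partial-\partial)$ and $\omega=dd^c\log|\xi|$, where $\xi$ denotes homogeneous coordinates, so that $\int\omega^n=1$. The distance between the points given by unit vectors $\xi,\xi'$ is $\arccos|\langle\xi,\xi'\rangle|$. In §§2 and 3 the letters $C,c$ denote positive constants depending only on $n$.

Give $H_k=H^0(\mathbf P^n,\mathcal O(k))$ the unitarily invariant inner product for which the monomials $\sqrt{k!/\alpha!}\,\xi^\alpha$ are orthonormal. Write $|P|$ for its norm. If $|\xi|=1$, then $e_\xi=\langle\,\cdot\,,\xi\rangle^k$ is a unit vector and $P(\xi)=\langle P,e_\xi\rangle$. Hence $\|P(x)\|\le|P|$ for all $x$.

**Definition 2.1.** Let $X\subset\mathbf P^n$ be compact and let $t>0$. The **approximate Hilbert function** $h_X(k,t)$ is the least codimension of a subspace $S\subset H_k$ such that
$$\|P(x)\|\le e^{-tk}|P|\qquad\text{for all }P\in S,\ x\in X. \tag{2.1}$$

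**Lemma 2.1.** *If $K$ has rank $\le p$, then*
$$h_{\widehat K_M}(k,t)\le C_K(1+t+\log M)^pk^p .$$

**Proof.** Lift the maps $\varphi_1,\dots,\varphi_J$ of Definition 1.1 to holomorphic maps $\Phi_j:B\to\mathbf C^{n+1}-\{0\}$. Choose $\lambda\ge1$ with $\lambda^{-1}\le|\Phi_j|\le\lambda$ on $\frac34B$. Let $S$ consist of those $P$ for which each $P\circ\Phi_j$ vanishes to order at least $m$ at $0$. Its codimension is at most $Jm^p$.

On $\frac34B$ we have $|P\circ\Phi_j|\le\lambda^k|P|$. For $P\in S$ the Schwarz lemma then gives $\|P\|\le\lambda^{2k}(2/3)^m|P|$ on $K$. By (1.1),
$$\|P\|\le(M\lambda^2)^k(2/3)^m|P|\qquad\text{on }\widehat K_M .$$
Take for $m$ the least integer with $m\log(3/2)\ge k(t+\log M+2\log\lambda)$. ∎

Now let $S\subset H_k$ be any subspace, with orthonormal basis $\{P_i\}$. Set
$$a(x)=\sum_i\|P_i(x)\|^2,\qquad b=1-a,\qquad Y=\{a\le\tfrac12\}. \tag{2.2}$$
At $x=[\xi]$, the numbers $\sqrt a$ and $\sqrt b$ are the lengths of the projections of $e_\xi$ onto $S$ and $S^\perp$. Condition (2.1) says that $a\le e^{-2tk}$ on $X$.

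**Lemma 2.2.** *Suppose $S$ has codimension $N$. Then:*

*(1) $\int b\,\omega^n\le CNk^{-n}$.*

*(2) $|da|\le C\sqrt k$ and $|dd^ca|\le Ck$.*

*(3) $Y$ can be covered by $CN$ balls of radius $k^{-1/2}$.*

**Proof.** By Schur's lemma, $\int\|P\|^2\omega^n=|P|^2/\dim H_k$. Summing over an orthonormal basis of $S^\perp$ gives (1), since $\dim H_k\ge k^n/n!$.

By unitary invariance it suffices to check (2) at the origin of the standard affine chart. There
$$a=(1+|z|^2)^{-k}\sum_i|P_i(1,z)|^2 .$$
The functionals $P\mapsto P(1,0)$ and $P\mapsto\partial_{z_j}P(1,0)$ have norms $1$ and $\sqrt k$. So $\sum_i|P_i(1,0)|^2\le1$ and $\sum_i|\partial_{z_j}P_i(1,0)|^2\le k$, and (2) follows.

If two points are at distance $\tau$, then for suitable unit representatives
$$|e_\xi-e_{\xi'}|^2=2-2\cos^k\tau\le k\tau^2 .$$
Therefore $\sqrt b$ is Lipschitz with constant $\sqrt k$. Put $\epsilon=k^{-1/2}$ and choose a maximal $\epsilon$-separated subset of $Y$. The balls of radius $\epsilon/5$ about its points are disjoint, and $\sqrt b\ge\frac1{\sqrt2}-\frac15>\frac12$ on each of them. Each therefore contributes at least $ck^{-n}$ to the integral in (1), so there are at most $CN$ of them. The concentric balls of radius $\epsilon$ cover $Y$. ∎

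**Proof of Theorem 1.1.** Choose $k$ with $\epsilon^{-2}\le k\le2\epsilon^{-2}$, and let $S$ be given by Lemma 2.1 with $t=1$. Then $a\le e^{-2k}<\frac12$ on $\widehat K_M$, so $\widehat K_M\subset Y$. Apply Lemma 2.2(3). ∎

**Note 2.1.** For a stable real analytic curve $\gamma$, Theorem 1.1 says that the compact set $\widehat\gamma$ has finite area. By Theorem 2 of [11], which rests on [7] and [17], $\widehat\gamma-\gamma$ is then a variety. This recovers the main theorem of [12].

## §3. The Rectifiability Theorem.

In view of Lemma 2.1, Theorem 1.2 is a special case of the following statement, in which no hull appears.

**Theorem 3.1.** *Let $X\subset\mathbf P^n$ be a compact set such that $h_X(k,4)\le Ak^p$ for infinitely many $k$. Then $\mathcal H^{2p}(X)\le CA$, and there is a positive integral $(p,p)$-current $R=\theta[W]$ with*
$$\mathcal H^{2p}(X-W)=0\qquad\text{and}\qquad\mathbf M(R)+\mathbf M(\partial R)\le CA .$$

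We shall obtain $R$ as a limit of pieces of random complete intersections. Their degrees tend to infinity, but the pieces we keep have bounded volume and bounded perimeter.

Put $q=n-p$. From now on $k\ge2$ is one of the given degrees, and $S\subset H_k$ is a subspace of codimension at most $Ak^p$ satisfying (2.1) with $t=4$. In the notation (2.2),
$$a\le\delta\ \text{ on }X,\qquad\text{where }\delta=e^{-8k}.$$
In particular $X\subset Y$, and Lemma 2.2(3) gives $\mathcal H^{2p}(X)\le CA$.

Let $F=(F_1,\dots,F_L)$ consist of an orthonormal basis of $S$, followed by $\sqrt\delta$ times an orthonormal basis of $H_k$. Then $k\le L\le Ck^n$ and $\|F\|^2=a+\delta$. Set
$$v=\frac1{2k}\log(a+\delta),\qquad \Theta=k(\omega+dd^cv).$$
The function $v$ is smooth, and $v\ge-4$. The form $\Theta$ is positive, being the pull-back of the Fubini–Study form under the embedding $[F]:\mathbf P^n\to\mathbf P^{L-1}$.

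**Lemma 3.1.** *For $1\le j\le n$,*
$$\int_Y\Theta^j\wedge\omega^{n-j}\le CAk^{j-q}.$$

**Proof.** Using a fixed cut-off, choose a smooth function $f$ on $[0,1]$ with $f(s)=\frac12\log(s+\delta)$ for $s\ge\frac14$, and with $C^2$-norm bounded independently of $k$. Put $\Theta'=k\omega+dd^cf(a)$. By Lemma 2.2(2), $|\Theta'|\le Ck$.

The closed forms $\Theta$ and $\Theta'$ are cohomologous, and they agree outside $Y$. Hence
$$\int_Y\Theta^j\wedge\omega^{n-j}=\int_Y(\Theta')^j\wedge\omega^{n-j}\le Ck^j\int_Y\omega^n .$$
Since $b\ge\frac12$ on $Y$, Lemma 2.2(1) bounds the last integral by $CAk^{-q}$. ∎

Let $G$ be a $q\times L$ matrix of independent standard complex Gaussian variables, and set
$$Z=\{GF=0\}\subset\mathbf P^n .$$
By Bertini's theorem, $Z$ is almost surely a smooth variety of dimension $p$. Any given point almost surely lies off $Z$. By Crofton's formula, the expectation of the current $[Z]$ is $\Theta^q$ (cf. [16]). Put $U=\{v<-\frac12\}$ and define
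$$\mathcal E(Z)=\int_{Z\cap U}\Big(\omega+\frac1k\Theta+dv\wedge d^cv\Big)\wedge\omega^{p-1}.$$
All three terms are non-negative.

**Lemma 3.2.** *The expectation of $\mathcal E(Z)$ is at most $CA$.*

**Proof.** Note that $\{v<-\frac14\}\subset Y$, since $k\ge2$. Lemma 3.1, with $j=q$ and $j=q+1$, takes care of the first two terms.

For the third, choose a smooth non-increasing function $\kappa:[-4,\infty)\to[0,4]$ with $\kappa'=-1$ on $[-4,-\frac12]$ and $\kappa=0$ on $[-\frac14,\infty)$. Let $\Psi=\Theta^q\wedge\omega^{p-1}$. By Stokes' theorem and the inequality $dd^cv\le\Theta/k$,
$$\int_Udv\wedge d^cv\wedge\Psi\le-\int\kappa'(v)\,dv\wedge d^cv\wedge\Psi=\int\kappa(v)\,dd^cv\wedge\Psi\le\frac4k\int_Y\Theta\wedge\Psi .$$
The right side is at most $CA$ by Lemma 3.1. ∎

We must next show that $Z\cap U$ is present near each point of $X$. This rests on the following fact.

**Lemma 3.3.** *Let $V$ be a closed complex submanifold of the unit ball of $\mathbf C^L$, of pure dimension $q$ and of volume at most $D$. Suppose $V$ contains a point $\zeta^*$ with $|\zeta^*|\le\eta$, where $0<\eta\le\frac1{100}$. Then*
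$${\rm Prob}\,(V\cap\ker G=\emptyset)\le\frac qL+CDL^{2q}\eta .$$

**Proof.** The expectation of $\|G\|^2$ is at most $qL$, so $\|G\|>L$ with probability at most $q/L$. Suppose that $\|G\|\le L$ and that $G$ has no zero on $V$.

Let $V_0$ be the component of $\{\zeta\in V:|G\zeta|<2L\eta\}$ containing $\zeta^*$. If $V_0$ were relatively compact in the ball, then $G$ would be a proper holomorphic map, with finite fibres, from $V_0$ to the ball of radius $2L\eta$ in $\mathbf C^q$. Such a map is onto, and so it would have a zero. Hence $V_0$ is not relatively compact.

Being connected, $V_0$ therefore contains points $\zeta_i$ with $|\zeta_i|=\frac12+2i\eta$ for all integers $0\le i\le1/(8\eta)$. The open balls of radius $\eta$ about these points are disjoint. By Lelong's inequality [5], each meets $V$ in a set of volume at least $c\eta^{2q}$. These sets are contained in
$$V_G=\{\zeta\in V:\ |\zeta|>\tfrac14,\ |G\zeta|\le3L\eta\},$$
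and so ${\rm vol}\,V_G\ge c\eta^{2q-1}$.

On the other hand, for fixed $\zeta$ with $|\zeta|>\frac14$, the Gaussian vector $G\zeta\in\mathbf C^q$ has length at most $3L\eta$ with probability at most $C(L\eta)^{2q}$. Thus the expected volume of $V_G$ is at most $CD(L\eta)^{2q}$. The lemma follows from Markov's inequality. ∎

Given $x\in\mathbf P^n$, let $z$ be affine coordinates centered at $x$, obtained from the standard ones by a unitary transformation. Put $B_r(x)=\{|z|<r\}$, which is a geodesic ball, and $\alpha_x=dd^c\log|z|$. For $x\notin Z$ define
$$I(x,r)=\int_{Z\cap B_r(x)\cap\{v<-2\}}\alpha_x^p ,$$
and put $I(x,r)=0$ for $x\in Z$.

**Lemma 3.4.** *Fix $0<r<\frac12$. Then ${\rm Prob}\,(I(x,r)<\frac12)\to0$ as $k\to\infty$, uniformly for $x\in X$.*

**Proof.** Fix $x\in X$. Choose at random, uniformly and independently of each other and of $G$, a $q$-dimensional linear subspace $\Lambda\subset\mathbf C^n$ and a number $s\in(r/2,r)$. By Crofton's formula, when $x\notin Z$ the integral $I(x,r)$ is the average over $\Lambda$ of the number of points in
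$$Z\cap\Lambda\cap B_r(x)\cap\{v<-2\}. \tag{3.1}$$
So if $x\notin Z$ and $I(x,r)<\frac12$, this set is empty for at least half of all $\Lambda$. It therefore suffices to show that the joint probability that (3.1) is empty tends to zero uniformly.

Call $(\Lambda,s)$ *good* if the sphere $\Lambda\cap\partial B_s(x)$ misses $Y$. Cover $Y$ by $CAk^p$ balls of radius $\epsilon=k^{-1/2}$, and take $k$ large compared with $r^{-2}$. If the sphere meets the ball with center $y$, then
$$\big|\,|y|-s\,\big|\le C\epsilon\qquad\text{and}\qquad{\rm dist}(y,\Lambda)\le C\epsilon ,$$
and in particular $|y|\ge r/4$. For such $y$ these two events are independent, with probabilities at most $C\epsilon/r$ and $C(\epsilon/r)^{2p}$. Hence $(\Lambda,s)$ fails to be good with probability at most
$$CAk^p(\epsilon/r)^{2p+1}=CAr^{-2p-1}k^{-1/2}.$$

Now fix a good pair. Regard $F$ as the polynomial map $z\mapsto F(1,z)$. It is a closed embedding of $\mathbf C^n$, because its components span all polynomials of degree $\le k$. Moreover
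$$|F|^2=(a+\delta)(1+|z|^2)^k .$$
Let $\Omega=\{z\in\Lambda\cap B_s(x):|F(z)|<e^{-2k}\}$. Then $v<-2$ on $\Omega$. Since $|F|^2>\frac12$ on $\Lambda\cap\partial B_s(x)$, the set $V=e^{2k}F(\Omega)$ is a closed submanifold of the unit ball of $\mathbf C^L$.

The manifold $V$ lies in the algebraic variety $e^{2k}F(\Lambda)$, which has dimension $q$ and degree at most $k^q$. Its volume is therefore at most $\pi^qk^q/q!$ (see [5]). Since $x\in X$, it contains the point $e^{2k}F(0)$, of norm at most $\sqrt2e^{-2k}$. By Lemma 3.3, $GF$ has a zero in $\Omega$, except with probability at most
$$\frac qL+Ck^qL^{2q}e^{-2k}.$$
This tends to zero because $k\le L\le Ck^n$. Any such zero belongs to (3.1). ∎

The last ingredient is a form of the Lelong–Jensen formula.

**Lemma 3.5.** *Suppose $Z$ is smooth and $x\notin Z$. Let $\chi\ge0$ be a smooth function on $Z$. Then for $0<r<\frac12$,*
$$\int_{Z\cap B_r(x)}\chi\,\alpha_x^p\le\frac C{r^{2p}}\int_{Z\cap B_r(x)}\chi\,\omega^p+C\int_{Z\cap B_r(x)}\frac{|dd^c\chi|}{|z|^{2p-1}}\,\omega^p .$$

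**Proof.** Fix a smooth function $u_1$ on $\mathbf C^n$ which equals $\log|z|$ for $|z|\ge\frac12$. Put $u(z)=\log r+u_1(z/r)$ and $\beta=dd^cu$. Then $|\beta|\le Cr^{-2}$, and away from the origin
$$\alpha_x^p-\beta^p=dd^c\Gamma,\qquad\text{where}\quad\Gamma=(\log|z|-u)\sum_{j=0}^{p-1}\alpha_x^j\wedge\beta^{p-1-j}.$$
On $Z\cap B_r(x)$ the form $\Gamma$ is smooth and compactly supported, and
$$|\Gamma|\le C\big(1+\log(r/|z|)\big)|z|^{2-2p}\le C|z|^{1-2p}.$$
Multiply by $\chi$ and integrate by parts on $Z$. ∎

**Proof of Theorem 3.1.** Let $\mu$ be the restriction of $\mathcal H^{2p}$ to $X$. It is a finite measure. By Lemma 3.4 and Fubini's theorem, the expectation of $\mu\{x:I(x,r)<\frac12\}$ tends to zero for each $r$. By Lemma 3.2, $\mathcal E(Z)\le CA$ with probability at least $\frac12$. So for each integer $\nu\ge2$ we can choose a degree $k_\nu$ and a smooth $Z_\nu$ such that, with the obvious notation,
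$$\mathcal E(Z_\nu)\le CA\qquad\text{and}\qquad\mu\{x:I_\nu(x,2^{-j})<\tfrac12\}\le\frac1\nu\quad\text{for }2\le j\le\nu. \tag{3.2}$$

By the Cauchy–Schwarz inequality, the gradient of $v_\nu|_{Z_\nu}$ has $L^1$-norm at most $CA$ on $Z_\nu\cap U_\nu$. The coarea formula and Sard's theorem then give a regular value $t_\nu\in(-1,-\frac12)$ of $v_\nu|_{Z_\nu}$ whose level set has $\mathcal H^{2p-1}$-measure at most $CA$. Let $R_\nu$ be the current of integration over $Z_\nu\cap\{v_\nu<t_\nu\}$. Then
$$\mathbf M(R_\nu)+\mathbf M(\partial R_\nu)\le CA .$$

By the Federer–Fleming compactness theorem [9, 4.2.17], a subsequence converges to an integral current $R$ obeying the same bound. Positivity and bidimension pass to the limit, so $R=\theta[W]$ is a positive integral $(p,p)$-current. For such currents the mass measure $\|R\|$ is a fixed multiple of $R\wedge\omega^p$. Hence $\|R_\nu\|\to\|R\|$ weakly.

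Suppose now that $\mu(X-W)>0$. By [9, 2.10.19], at $\mu$-almost every point of $X-W$ the $2p$-density of $\|R\|$ is zero and the upper $2p$-density of $\mu$ is finite. Using Egorov's theorem, we find a compact set $X'\subset X$ with $\mu(X')>0$ and a constant $C'$ such that
$$\epsilon(r)\equiv\sup_{x\in X'}r^{-2p}\|R\|\big(\overline{B_r(x)}\big)\to0\quad\text{as }r\to0, \tag{3.3}$$
$$\mu(X'\cap B_r(y))\le C'r^{2p}\quad\text{for all }y\text{ and }r. \tag{3.4}$$

Fix a smooth function $\chi_0:\mathbf R\to[0,1]$ equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. Let $\chi_\nu$ be the restriction of $\chi_0(v_\nu)$ to $Z_\nu$. Then
$$dd^c\chi_\nu=\chi_0''(v_\nu)\,dv_\nu\wedge d^cv_\nu+\chi_0'(v_\nu)\Big(\frac1{k_\nu}\Theta_\nu-\omega\Big).$$
The norm of a positive form is controlled by its trace. So the measure $\sigma_\nu=|dd^c\chi_\nu|\,\omega^p$ on $Z_\nu$ has total mass at most $C\mathcal E(Z_\nu)\le CA$. Lemma 3.5 gives
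$$I_\nu(x,r)\le\frac C{r^{2p}}\|R_\nu\|(B_r(x))+C\int_{B_r(x)}\frac{d\sigma_\nu(y)}{{\rm dist}(x,y)^{2p-1}}. \tag{3.5}$$

Fix $r=2^{-j}$ and integrate (3.5) over $X'$ with respect to $\mu$. For $\nu\ge j$, the left side yields at least $\frac12(\mu(X')-\frac1\nu)$, by (3.2). As $\nu\to\infty$, the integral of the first term on the right has upper limit at most $C\epsilon(r)\mu(X')$. This follows from weak convergence and Fatou's lemma, the masses being uniformly bounded. For the last term, (3.4) and a dyadic decomposition give
$$\int_{X'\cap B_r(y)}\frac{d\mu(x)}{{\rm dist}(x,y)^{2p-1}}\le CC'r\qquad\text{for all }y,$$
so that term contributes at most $CC'Ar$. We conclude that
$$\tfrac12\mu(X')\le C\epsilon(r)\mu(X')+CC'Ar .$$
Letting $r\to0$ and using (3.3), we get $\mu(X')=0$, a contradiction. Hence $\mu(X-W)=0$. This proves Theorem 3.1, and with it Theorem 1.2. ∎

## §4. Failure of Analyticity and Stability.

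The torus of Theorem 1.3 is the graph of a series of Borel type with densely placed polar lines. Its hull is reached by disks which cross each polar line at a zero of the numerator. Extension along disks pinched at finitely many points was studied by Ivashkovich [13]. Here the pinching takes place over a dense set.

Let $\Delta$ be the unit disk. Choose a dense sequence of distinct points $a_1,a_2,\dots$ in $\frac12\Delta$, and put
$$\rho_j=2^{-j-2},\qquad D_j=\prod_{i<l\le j}|a_i-a_l|,\qquad T=\{|z|\le\tfrac12\}-\bigcup_j\{|z-a_j|<\rho_j\}.$$
All factors of $D_j$ are less than $1$, and $D_j$ decreases to $0$. The compact set $T$ has positive area, since $\sum\rho_j^2=\frac1{48}$.

Choose finite sets $\emptyset=S_0\subset S_1\subset S_2\subset\cdots\subset\overline\Delta$ such that each point of $\overline\Delta$ is within $2^{-2j-1}\rho_jD_j$ of $S_j-S_{j-1}$. Let $Q_j$ be a polynomial whose zero set is $S_j$, scaled so that
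$$|Q_j(w)|\le2^{-j}\rho_j^2D_j^{\,j}\qquad\text{for }|w|\le2. \tag{4.1}$$
Define
$$g(z,w)=\sum_{j=1}^\infty\frac{Q_j(w)}{z-a_j}.$$
By (4.1), $g$ is holomorphic on $\{|z|>\frac12,\ |w|<2\}$ and Lipschitz on $T\times\overline\Delta$. Set
$$K=\{(z,w,g(z,w)):|z|=|w|=1\},\qquad E=\{(z,w,g(z,w)):z\in T,\ |w|\le\tfrac12\}.$$
Then $K$ is a real analytic torus, and $E$ is a compact set disjoint from $K$ with $\mathcal H^4(E)>0$. By the maximum principle in $w$,
$$(z,w,g(z,w))\in\widehat K_{\rm poly}\qquad\text{for }|z|=1,\ |w|\le1. \tag{4.2}$$

**Lemma 4.1.** *$E\subset\widehat K_{\rm poly}$.*

**Proof.** Fix $z_0\in T$ and $|w_0|\le\frac12$. Starting from $\varphi_0=w_0$, we construct polynomials $\varphi_j:\overline\Delta\to\overline\Delta$ of the form
$$\varphi_j(z)=\varphi_{j-1}(z)+c_j(z-z_0)\prod_{i<j}(z-a_i).$$
Choose $c_j$ so that $\varphi_j(a_j)$ is a point of $S_j$ nearest to $\varphi_{j-1}(a_j)$. Since $|a_j-z_0|\prod_{i<j}|a_j-a_i|\ge\rho_jD_j$, we have $|c_j|\le2^{-2j-1}$. Thus $|\varphi_j-\varphi_{j-1}|\le2^{-j-1}$ on $\overline\Delta$. It follows that $|\varphi_j|\le1$ there, and the induction continues.

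The limit $\varphi$ belongs to the disk algebra. It satisfies $|\varphi|\le1$, $\varphi(z_0)=w_0$, and $\varphi(a_j)\in S_j$ for all $j$. Each function $Q_j(\varphi(z))/(z-a_j)$ therefore has a removable singularity at $a_j$, and by the maximum principle it is bounded by $2^{1-j}$. The sum $\psi$ of these functions belongs to the disk algebra and equals $g(z,\varphi(z))$ for $|z|=1$ and for $z=z_0$.

By (4.2), the analytic disk $(z,\varphi,\psi)$ has its boundary in $\widehat K_{\rm poly}$, and so it lies in $\widehat K_{\rm poly}$. It passes through $(z_0,w_0,g(z_0,w_0))$. ∎

**Lemma 4.2.** *If $\Sigma$ is a two-dimensional subvariety of an open subset of $\mathbf C^3$, then $\mathcal H^4(E\cap\Sigma)=0$.*

**Proof.** Suppose not. Since $E$ is a Lipschitz graph, $E\cap\Sigma$ projects to a set of positive measure in the $(z,w)$-plane. The singular points of $\Sigma$ and the critical points of the projection have an image of measure zero. The rest of $\Sigma$ is a countable union of holomorphic graphs.

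By Fubini's theorem we therefore find a value $w\notin\bigcup_jS_j$ with $|w|\le\frac12$, a disk $\Delta'\subset\frac12\Delta$, and a bounded holomorphic function $h$ on $\Delta'$ which equals $g(\cdot,w)$ on a compact set $T'\subset T\cap\Delta'$ of positive area. The functions
$$f_m(z)=\Big(h(z)-\sum_{j\le m}\frac{Q_j(w)}{z-a_j}\Big)\prod_{i\le m}(z-a_i)$$
are holomorphic and uniformly bounded on $\Delta'$. By (4.1), $|f_m|\le2^{-m}D_m^m$ on $T'$.

Fix $l$ with $a_l\in\Delta'$. As $T'$ is not polar, the two constants theorem gives $\vartheta>0$ and $C_1$, independent of $m$, such that for $m\ge l$
$$|Q_l(w)|\,D_m\le|f_m(a_l)|\le C_1\big(2^{-m}D_m^m\big)^\vartheta .$$
Letting $m\to\infty$ we find $Q_l(w)=0$, contrary to the choice of $w$. ∎

**Lemma 4.3.** *The closure of $\widehat K$ contains $\frac12\Delta\times\Delta\times\mathbf C$.*

**Proof.** Let $s\in S_{j+1}-S_j$. Then $g(\cdot,s)$ is a rational function with simple poles exactly at $a_1,\dots,a_j$. If $P$ is a polynomial of degree $\le k$ on $\mathbf C^3$, then
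$$P(z,s,g(z,s))\prod_{i\le j}(z-a_i)^k$$
is a polynomial in $z$. The maximum principle and (4.2) now show that $(z,s,g(z,s))\in\widehat K$ for every $z\in\Delta$ other than the poles.

Take $j$ large and consider the disk $|z-a_j|\le D_j^3$. On it we have $|z-a_i|\ge D_j/2$ for $i<j$. So the sum of the first $j-1$ terms of $g(\cdot,s)$ differs from its value at $a_j$ by at most $4D_j$. On the boundary circle the $j$th term has modulus at most $D_j^{j-3}\le D_j$. Thus $g(\cdot,s)$ maps this circle into a closed disk of radius $5D_j$. As there is a pole inside the circle, the argument principle shows that every value outside that disk is attained inside the circle.

Given $(z_0,w_0,u_0)\in\frac12\Delta\times\Delta\times\mathbf C$, let $j\to\infty$ along a sequence for which $a_j\to z_0$. Choose $s_j\in S_{j+1}-S_j$ with $s_j\to w_0$. By the above there are points $z_j\to z_0$ with $g(z_j,s_j)\to u_0$. ∎

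**Proof of Theorem 1.3.** Lemmas 4.1 and 4.2 give (1), and Lemma 4.3 gives the first assertion of (2). If $K$ were stable, then $\widehat K$ would be compact, and of finite $\mathcal H^4$-measure by Theorem 1.1. This contradicts Lemma 4.3.

For the last statement, consider the strictly pseudoconvex domain
$$\Omega=\{9(\log|z|)^2+|w|^2<3\}.$$
It contains the torus $|z|=|w|=1$, and $g$ is holomorphic near $\overline\Omega$. The graph $K'$ of $g$ over $\partial\Omega$ is a real analytic 3-manifold of rank $\le2$, and it bounds the graph over $\Omega$. By the maximum principle $K\subset\widehat{K'}_{\rm poly}$, so both hulls of $K'$ contain the corresponding hulls of $K$. Since $E\cap K'=\emptyset$, properties (1) and (2) follow for $K'$ as before. ∎

**Note 4.1.** For $p>2$, the product of $K$ with $p-2$ unit circles is a real analytic $p$-torus in $\mathbf C^{p+1}$. Its hulls contain the products of the affine parts of the hulls of $K$ with $\overline\Delta^{\,p-2}$. Thus analyticity and stability fail in the same way in every dimension $p\ge2$.
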